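# Fiber entropy and rigidity of topological $[T,T^{-1}]$ systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrasco-Vargas showed that if $\tau$ is a "$\lambda$-unbounded" integer cocycle over a subshift, then the entropy of $T$ equals a slow entropy of the skew product $S\rtimes_\tau T$. We prove a formula valid for every subshift and every cocycle, and deduce a necessary and sufficient condition for his conclusion. We then prove invariance of the fiber entropy in situations where no slow entropy can detect it. In particular, over a shift of finite type with a transitive cocycle, it is a conjugacy invariant for all actions of all infinite amenable groups. Finally, we show that the classical $[T,T^{-1}]$ system determines an infinite transitive system $T$ up to flip conjugacy.

## 1. Introduction

Throughout, $(Y,S)$ is a two-sided subshift on a finite alphabet, $G$ is a countable group, and $\tau:Y\to G$ is continuous. Fix $s$ such that $\tau(y)$ depends only on $y_{[-s,s]}$. An action of $G$ by homeomorphisms of a compact metric space $X$ defines the skew product
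$$F(y,x)=(Sy,\tau(y)x).$$
Its iterates have the form $F^n(y,x)=(S^ny,\tau^n(y)x)$, where $\tau^n(y)=\tau(S^{n-1}y)\cdots\tau(y)$ and $\tau^{-n}(y)=\tau^n(S^{-n}y)^{-1}$ for $n\ge0$. When $G=\mathbb Z$ acts through $T$, we write $F=S\rtimes_\tau T$. Topological entropy is denoted by $h$.

Carrasco-Vargas [CV1, Question 1.2] asked whether, for fixed $(Y,\tau)$, the conjugacy class of $S\rtimes_\tau T$ determines $h(T)$.

### 1.1. Previous results

Let $N_T(n,\varepsilon)$ be the least number of sets covering $X$ that have diameter at most $\varepsilon$ in the metric $d_n(x,x')=\max_{0\le i<n}d(T^ix,T^ix')$. A *scale* is a family $\mathbf b=(b_n(t))_{n\ge1,t>0}$ of positive numbers, nondecreasing in $n$ and $t$, that tends to infinity with $n$. The upper slow entropy [KT] is
$$\overline{\rm ent}_{\mathbf b}(T)=\sup\Big(\{0\}\cup\Big\{t>0:\ \limsup_n \frac{N_T(n,\varepsilon)}{b_n(t)}>0\text{ for some }\varepsilon>0\Big\}\Big).$$
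The lower slow entropy $\underline{\rm ent}_{\mathbf b}$ uses $\liminf$. Spanning sets give the same numbers. Neither quantity increases under factor maps, and both equal $h(T)$ when $b_n(t)=e^{nt}$.

Let $G=\mathbb Z$ and $W_n=\{y_{[-s,n-1+s]}:y\in Y\}$. For $\lambda>0$, the cocycle is *$\lambda$-unbounded* if, for every $N$, the proportion of $w\in W_n$ with $|\{\tau^i(w):0\le i<n\}|\ge N$ has lower limit at least $\lambda$.

The best previous answer to the question that I know is [CV1, Theorem 1.3]. It says that if $\tau$ is $\lambda$-unbounded, then some scale $\mathbf a$ satisfies
$$\overline{\rm ent}_{\mathbf a}(S\rtimes_\tau T)=\underline{\rm ent}_{\mathbf a}(S\rtimes_\tau T)=h(T)\quad\text{for all }T.\tag{1}$$
Theorem 1.4 of the same paper treats slow entropies of $T$, assuming in addition that $|\tau|\le1$.

For measure-preserving systems, invariance of the fiber entropy over random walk bases is due to Heicklen–Hoffman–Rudolph [HHR], Ball [Ba] and Austin [Au1]. Recently Carrasco-Vargas [CV2] classified, up to measurable isomorphism, the ergodic skew products driven by an irrational rotation and the half-circle step function.

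### 1.2. The exact range of the slow entropy method

For $G=\mathbb Z$ and $w\in W_n$, put
$$R(w)=1+\max_{0\le i<n}\tau^i(w)-\min_{0\le i<n}\tau^i(w),\qquad a_n(t)=\sum_{w\in W_n}e^{tR(w)}.$$
This is a variant of the scale in [CV1]. Define critical exponents $0\le\underline\kappa\le\overline\kappa\le\infty$ by
$$\underline\kappa=\sup\Big\{t\ge0:\limsup_n\frac{a_n(t)}{|W_n|}<\infty\Big\},\qquad
\overline\kappa=\sup\Big\{t\ge0:\liminf_n\frac{a_n(t)}{|W_n|}<\infty\Big\}.$$
The family $\mathbf a$, and the family $\mathbf c$ below, are scales unless $Y$ is finite and $R$ is bounded. In that trivial case we use the same formulas for slow entropy.

**Theorem A.** *Let $Y$ be any subshift and $\tau:Y\to\mathbb Z$ any continuous map.*

1. *For every $T$,*
$$\overline{\rm ent}_{\mathbf a}(S\rtimes_\tau T)=\max\{h(T),\overline\kappa\},\qquad \underline{\rm ent}_{\mathbf a}(S\rtimes_\tau T)=\max\{h(T),\underline\kappa\}.$$
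*Hence, if $S\rtimes_\tau T_2$ is a factor of $S\rtimes_\tau T_1$, then $h(T_2)\le\max\{h(T_1),\underline\kappa\}$.*
2. *If $h(T)<\underline\kappa$, then $S\rtimes_\tau T$ has the same upper and lower slow entropies as $S$, at every scale.*
3. *A scale satisfying (1) exists if and only if $\overline\kappa=0$. A scale whose lower slow entropy on $S\rtimes_\tau T$ is $h(T)$ for all $T$ exists if and only if $\underline\kappa=0$.*
4. *Let $\mathbf b$ be any scale and put $c_n(t)=\sum_{w\in W_n}b_{R(w)}(t)$. If ${\rm ent}$ denotes either the upper or the lower slow entropy, then*
$$\max\{\underline{\rm ent}_{\mathbf b}(T),{\rm ent}_{\mathbf c}(S)\}\le{\rm ent}_{\mathbf c}(S\rtimes_\tau T)\le\max\{\overline{\rm ent}_{\mathbf b}(T),{\rm ent}_{\mathbf c}(S)\}.$$

If $\tau$ is $\lambda$-unbounded, then $\liminf_n c_n(t)/|W_n|\ge\lambda b_N(t)$ for every $N$. So ${\rm ent}_{\mathbf c}(S)=0$, and in particular $\overline\kappa=0$. Theorem A therefore contains both theorems of [CV1] and removes the restriction $|\tau|\le1$.

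Example 1 shows that $\overline\kappa=0$ is strictly weaker than $\lambda$-unboundedness. Example 2 gives conjugate skew products whose fibers have entropies $0$ and $\underline\kappa>0$. Thus the bound in part 1 is attained, and unboundedness of the sums $\tau^n$ does not suffice for a positive answer to the question.

### 1.3. Beyond slow entropy

A *cylinder of radius $k$* is a nonempty set $\{y\in Y:y_{[-k,k]}=u\}$. Let $y*y'$ be the sequence equal to $y$ on negative coordinates and to $y'$ on the others. A cylinder $C$ is *synchronizing* if $y*y'\in Y$ for all $y,y'\in C$. An irreducible subshift with such a cylinder is *synchronized*. All irreducible shifts of finite type and all irreducible sofic shifts are synchronized.

The cocycle is *transitive* if, for all nonempty open $U,U'\subset Y$ and all $g\in G$, there are $y\in U$ and $n\ge1$ with $S^ny\in U'$ and $\tau^n(y)=g$. This forces $G$ to be finitely generated. The basic example is the *simple random walk*: $Y=\Sigma^{\mathbb Z}$ and $\tau(y)=y_0$, where $\Sigma$ is a finite symmetric generating set. For $\mathbb Z^d$ we take $\Sigma=\{\pm e_1,\dots,\pm e_d\}$. The case $d=1$ gives the classical $[T,T^{-1}]$ system.

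**Theorem B.** *Let $G$ be an infinite amenable group, $Y$ a synchronized subshift and $\tau$ a transitive cocycle. Let $X_1,X_2$ be compact metric $G$-spaces with conjugate skew products. Assume at least one of the following:*

- *(i) $Y$ is of finite type;*
- *(ii) $G$ is torsion-free of polynomial growth, for example $G=\mathbb Z^d$;*
- *(iii) both actions are free.*

*Then there is an entropy-preserving bijection between the ergodic invariant probability measures of the two actions. In particular, $h(G\curvearrowright X_1)=h(G\curvearrowright X_2)$.*

No slow entropy can prove this theorem. For $G=\mathbb Z$ it applies to bases with arbitrarily large $\underline\kappa$ (Example 3). For the simple random walk on $\mathbb Z^d$ with $d\ge2$, a factor map can increase the fiber entropy (Example 4).

The last theorem recovers much more than entropy. It uses three standard notions.

- An action is *topologically free* if the points with trivial stabilizer are dense.
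- A *continuous orbit equivalence* is a homeomorphism $\phi$ with $\phi(gz)=c(g,z)\phi(z)$ for some continuous group-valued $c$, and likewise for $\phi^{-1}$.
- $T_1$ and $T_2$ are *piecewise flip conjugate* if there are decompositions $X_i=X_i^+\sqcup X_i^-$ into invariant clopen sets such that $T_1|X_1^\pm$ is conjugate to $T_2^{\pm1}|X_2^\pm$.

**Theorem C.** *Let $Y$ be synchronized and $\tau:Y\to G$ transitive, with $G$ not necessarily amenable. Let $X_1,X_2$ be topologically free $G$-spaces, with skew products $F_1,F_2$.*

1. *If $F_1\cong F_2$, then the product actions of $\mathbb Z/k\times G$ on $\mathbb Z/k\times X_i$ are continuously orbit equivalent. Here $k\geq1$ depends only on $(Y,\tau)$.*
2. *If $G=\mathbb Z$ and $F_1\cong F_2$, then $T_1$ and $T_2$ are piecewise flip conjugate. For the classical $[T,T^{-1}]$ system the converse also holds.*
3. *For the simple random walk on $\mathbb Z^d$ and minimal free actions, $F_1\cong F_2$ if and only if there are a homeomorphism $\theta:X_1\to X_2$ and a signed permutation matrix $A$ with $\theta(gx)=(Ag)\theta(x)$ for all $g,x$.*

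In particular, for homeomorphisms of infinite compact metric spaces that have a dense orbit,
$$[T_1,T_1^{-1}]\cong[T_2,T_2^{-1}]\iff T_1\cong T_2\ \text{ or }\ T_1\cong T_2^{-1}.$$

I do not decide the question of [CV1] for every base. What remains for $G=\mathbb Z$ is the case of bases outside Theorem B that have $\underline\kappa>0$, with both fiber entropies at most $\underline\kappa$.

## 2. Proof of Theorem A

Give $Y\times X$ the maximum metric, and put
$$A_n(\varepsilon)=\sum_{w\in W_n}N_T(R(w),\varepsilon).$$
The next lemma is the basic estimate of [CV1], with the range of the walk replaced by its convex hull.

**Lemma 1.** *For each $\varepsilon>0$ there are $K,\delta>0$ such that, for all $n$,*
$$N_F(n,\varepsilon)\le KA_n(\varepsilon)\quad\text{and}\quad A_n(\varepsilon)\le N_F(n,\delta).$$

*Proof.* Let $I(w)$ be the smallest integer interval containing $\tau^i(w)$ for $0\le i<n$. It has $R(w)$ elements. Since $T$ is invertible, $N_T(R(w),\varepsilon)$ is the covering number of $X$ for the metric $d_w(x,x')=\max_{j\in I(w)}d(T^jx,T^jx')$.

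Split the set of points of $Y$ extending $w$ according to a bounded number of further symbols on each side. This gives at most $K$ sets of $d_n$-diameter at most $\varepsilon$, with $K$ independent of $n$. Take their products with the members of an optimal cover of $(X,d_w)$. This proves the first inequality.

For the second, choose $\delta$ so small that $d(y,y')\le\delta$ implies $y_{[-s,s]}=y'_{[-s,s]}$, and $d(x,x')\le\delta$ implies $d(T^jx,T^jx')\le\varepsilon$ for $|j|\le\max|\tau|$. A subset of $Y\times X$ of $d_n$-diameter at most $\delta$ lies over a single word $w$. Every element of $I(w)$ is within $\max|\tau|$ of some $\tau^i(w)$, so the projection of this subset to $X$ has $d_w$-diameter at most $\varepsilon$. Any cover by such sets therefore has at least $N_T(R(w),\varepsilon)$ members over each $w$. ∎

So slow entropies of $F$ can be computed from $A_n(\varepsilon)$. Taking $X$ to be a point, those of $S$ can be computed from $|W_n|$.

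**Part 4.** Since $A_n(\varepsilon)\ge|W_n|$, we have ${\rm ent}_{\mathbf c}(F)\ge{\rm ent}_{\mathbf c}(S)$. If $0<t<\underline{\rm ent}_{\mathbf b}(T)$, there are $\varepsilon,\eta>0$ with $N_T(k,\varepsilon)\ge\eta b_k(t)$ for all $k\ge1$. Summing gives $A_n(\varepsilon)\ge\eta c_n(t)$. This proves the lower bound.

If $t>\overline{\rm ent}_{\mathbf b}(T)$, then for all $\varepsilon,\eta>0$ there is $K$ with $N_T(k,\varepsilon)\le K+\eta b_k(t)$ for all $k$. Hence
$$\frac{A_n(\varepsilon)}{c_n(t)}\le K\frac{|W_n|}{c_n(t)}+\eta .$$
If also $t>{\rm ent}_{\mathbf c}(S)$, the first term on the right has upper (respectively lower) limit $0$. As $\eta$ is arbitrary, the upper bound follows.

**Part 1.** Take $b_n(t)=e^{nt}$ in part 4. By definition, $\overline{\rm ent}_{\mathbf a}(S)=\overline\kappa$ and $\underline{\rm ent}_{\mathbf a}(S)=\underline\kappa$.

**Part 2.** If $t>h(T)$, then $N_T(k,\varepsilon)\le K_\varepsilon e^{tk}$ for all $k$, so
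$$|W_n|\le A_n(\varepsilon)\le K_\varepsilon a_n(t).\tag{2}$$
For $h(T)<t<\underline\kappa$, the right side is $O(|W_n|)$.

**Part 3.** Both conditions are sufficient by part 1. The condition $\underline\kappa=0$ is necessary for the second statement by part 2, because there are systems of arbitrarily small positive entropy.

Now suppose that $\overline\kappa>0$ and that a scale $\mathbf a'$ satisfies (1). The one-point fiber gives $|W_n|/a'_n(u)\to0$ for every $u>0$. Choose $T$ and $t$ with $0<h(T)<t<\overline\kappa$. By (2), $A_n(\varepsilon)=O(|W_n|)$ along a subsequence. Hence $\underline{\rm ent}_{\mathbf a'}(S\rtimes_\tau T)=0\ne h(T)$, a contradiction. ∎

## 3. The structure of conjugacies

In Sections 3–6, $Y$ is synchronized and $\tau$ is transitive. We begin with two consequences of transitivity.

First, the time $n$ in the definition can be taken larger than any given $N$. To see this, shrink $U$ so that $\tau^N$ is constant on it, and apply the definition to $S^NU$. By Baire's theorem, the set of $y$ with $\tau^n(y)=1$ for infinitely many $n>0$ is therefore dense. The same holds with $n<0$. We call such points *forward* and *backward recurrent*.

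Second, every synchronizing cylinder $C$ of radius $k\ge s$ contains a point $y^0$ with
$$S^py^0=y^0\quad\text{and}\quad\tau^p(y^0)=1\quad\text{for some }p\ge1.\tag{3}$$
Indeed, take $y\in C\cap S^{-p}C$ with $\tau^p(y)=1$ and $p>2k$. The word $y_{[-k,p+k]}$ extends to a $p$-periodic sequence $y^0$. Repeated use of the synchronizing property shows that every subword of $y^0$ occurs in $Y$.

Let $Y^\circ$ be the union of all synchronizing cylinders. A cylinder contained in a synchronizing one is synchronizing. If $Y$ is of finite type, then $Y^\circ=Y$.

Now fix a conjugacy
$$\phi=(\Phi,\psi):Y\times X_1\to Y\times X_2$$
from $F_1$ to $F_2$. By uniform continuity there is $r>s$ such that $\Phi(y,x)_{[-s,s]}$ is determined by $x$ and $y_{[-r,r]}$, and likewise for $\phi^{-1}$. Call a cylinder *good* if it is synchronizing and has radius at least $r$. Good cylinders cover $Y^\circ$.

The key lemma is in the spirit of Hopf's argument.

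**Lemma 2.** *Let $C$ be good. There is a continuous map $f_C:X_1\to X_2$ with $\psi(y,x)=f_C(x)$ for all $y\in C$. Moreover,*
$$\Phi(y*y',x)=\Phi(y,x)*\Phi(y',x)\qquad(y,y'\in C).\tag{4}$$

*Proof.* Let $y,y'\in C$ and $y''=y*y'$. The sequences $y''$ and $y'$ agree on $[-r,\infty)$. So for $n\ge0$, the points $F_1^n(y'',x)$ and $F_1^n(y',x)$ have the same fiber coordinate, and their base coordinates agree on $[-r-n,\infty)$. In particular, their distance tends to $0$.

By the choice of $r$, the sequences $\Phi(y'',x)$ and $\Phi(y',x)$ agree on $[-s,\infty)$. Hence $\tau^n$ takes the same value $g_n$ on both, for each $n\ge0$. Uniform continuity of $\phi$ gives
$$d\big(g_n\psi(y'',x),\,g_n\psi(y',x)\big)\to0 .$$
If $\Phi(y',x)$ is forward recurrent, it follows that $\psi(y*y',x)=\psi(y',x)$.

Since $\phi$ is a homeomorphism, the pairs $(y',x)$ with $\Phi(y',x)$ forward recurrent are dense in $C\times X_1$. For fixed $y$, both sides of the last equality are continuous in $(y',x)$. So the equality always holds.

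The same argument in negative time shows that $\Phi(y'',x)$ and $\Phi(y,x)$ agree on $(-\infty,s]$, and that $\psi(y*y',x)=\psi(y,x)$. Both assertions follow. ∎

Let $f'_C:X_2\to X_1$ be the corresponding maps for $\phi^{-1}$. Everything below applies to them as well.

**Lemma 3.** *We have $\phi(Y^\circ\times X_1)=Y^\circ\times X_2$. Each $f_C$ is a local homeomorphism with fibers of bounded cardinality. Near each point it has a local inverse of the form $f'_{C'}$, with $C'$ good.*

*Proof.* Take $y^0\in C$ satisfying (3). Every point $(y^0,x)$ is fixed by $F_1^p$, so $\Phi(y^0,x)$ lies in the finite set ${\rm Fix}(S^p)$. The map $x\mapsto(\Phi(y^0,x),f_C(x))$ is injective. Hence $f_C$ is at most $|{\rm Fix}(S^p)|$-to-one.

Fix $x$ and put $\tilde x=f_C(x)$. The set $\phi(C\times X_1)\cap(Y\times\{\tilde x\})$ is open in $Y\times\{\tilde x\}$. It is the disjoint union of the finitely many compact sets $\phi(C\times\{x'\})$ with $f_C(x')=\tilde x$. Each of these is therefore relatively open, so $D=\Phi(C\times\{x\})$ is open in $Y$.

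By (4), $D$ is closed under $*$. Every cylinder contained in $D$ is thus synchronizing, and so $D\subset Y^\circ$. This proves one inclusion in the first assertion. The other follows by symmetry.

Finally, take $y\in C$ and a good cylinder $C'$ containing $\tilde y=\Phi(y,x)$. For $x'$ near $x$ we have $\Phi(y,x')\in C'$, and hence $f'_{C'}f_C(x')=x'$. Applying the same reasoning to $\phi^{-1}$ at $(\tilde y,\tilde x)$ shows that $f_Cf'_{C'}$ is the identity near $\tilde x$. ∎

Let $|g|$ be a word length on $G$, and let $B_n=\{g:|g|\le n\}$.

**Lemma 4.** *Let $C,C'$ be good and $g\in G$. Choose $y\in C$ and $n\geq1$ with $S^ny\in C'$ and $\tau^n(y)=g$. Then*
$$f_{C'}(gx)=\tau^n(\Phi(y,x))\,f_C(x)\qquad\text{for all }x\in X_1.\tag{5}$$
*The rule $Gx\mapsto Gf_C(x)$ is a bijection between the orbits of $X_1$ and those of $X_2$, independent of $C$. For each good $C$ there is an integer $L\geq1$ such that*
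$$f_C(gx)\in B_{L|g|}f_C(x)\qquad\text{for all }g,x.\tag{6}$$

*Proof.* Equation (5) is the second coordinate of $\phi F_1^n(y,x)=F_2^n\phi(y,x)$. It shows that the map on orbits is well defined and independent of $C$. By Lemma 3, the corresponding map for $\phi^{-1}$ is its inverse. For (6), apply (5) with $C'=C$ to each generator and its inverse, and iterate. ∎

## 4. Proof of Theorem C

We use two published results.

- **Boyle–Tomiyama** [BT, §3]. Continuously orbit equivalent, topologically free homeomorphisms of compact spaces are piecewise flip conjugate.
- **Gruber, Gevirtz** [Gr, Ge]. Let $u$ be a surjective map between real Banach spaces, not necessarily continuous, that changes distances by at most $\varepsilon$. Then $u$ is within $5\varepsilon$ of a surjective isometry.

**Part 1.** By (3), we may fix $p$ such that the finite set
$$\Pi=\{y\in Y^\circ:S^py=y,\ \tau^p(y)=1\}$$
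is nonempty. Let $k=|\Pi|$.

Take $y\in\Pi$ and a good cylinder $C\ni y$. The point $\phi(y,x)$ lies in $Y^\circ\times X_2$ and is fixed by $F_2^p$. If $f_C(x)$ has trivial stabilizer, this forces $\Phi(y,x)\in\Pi$. Such $x$ are dense because $f_C$ is open. By continuity, $\Phi(y,x)\in\Pi$ for all $x$. By symmetry,
$$\phi(\Pi\times X_1)=\Pi\times X_2 .$$

Identify $\Pi$ with $\mathbb Z/k$, and fix $y,y'\in\Pi$ and $g\in G$. The first coordinates of $\phi(y,x)$ and $\phi(y',gx)$ are locally constant in $x$. By (5), their second coordinates differ by an element of $G$ that is locally constant in $x$. The same holds for $\phi^{-1}$. So $\phi$ restricts to the required continuous orbit equivalence.

**Part 2.** For a homeomorphism $T$ of $X$, let $\hat T$ be the tower map on $\{0,\dots,k-1\}\times X$:
$$\hat T(j,x)=(j+1,x)\quad(j<k-1),\qquad \hat T(k-1,x)=(0,Tx).$$
The identity is a continuous orbit equivalence between $\hat T$ and the product action of $\mathbb Z/k\times\mathbb Z$. By part 1 and [BT], the towers $\hat T_1$ and $\hat T_2$ are piecewise flip conjugate.

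Invariant clopen subsets of a tower are towers over invariant clopen sets. Reversing the levels conjugates $\hat T^{-1}$ to the tower over $T^{-1}$. It therefore suffices to show that conjugate towers of height $k$ have conjugate bases.

Let $\theta$ conjugate $\hat T$ to $\hat T'$. Let $j(z)\in\{0,\dots,k-1\}$ be the level of $\theta(z)$ minus the level of $z$, modulo $k$. This function is continuous and $\hat T$-invariant. Hence $z\mapsto(\hat T')^{-j(z)}\theta(z)$ is a conjugacy that preserves levels. Its restriction to level $0$ conjugates $T$ to $T'$.

For the converse in the classical case, note that $(y,x)\mapsto(-y,x)$ conjugates the skew product of $T$ to that of $T^{-1}$. Apply this on the flipped piece.

**Part 3.** Given $\theta$ and $A$, the map $(y,x)\mapsto((Ay_n)_n,\theta(x))$ is a conjugacy.

Conversely, let $\phi$ be a conjugacy. Here $|\cdot|$ is the $\ell^1$ norm, and all cylinders of radius $r$ are good. Fix one of them, $C$, and put $f=f_C$ and $f'=f'_C$. By freeness and (5), there are continuous cocycles $c,c'$ with
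$$f(gx)=c(g,x)f(x),\qquad f'(g\tilde x)=c'(g,\tilde x)f'(\tilde x).$$
In Lemma 4 we can take $n\le|g|+4r+2$, and each step of the walk has norm $1$. Therefore
$$|c(g,x)|,\ |c'(g,\tilde x)|\le|g|+4r+2 .$$

For each $x$, the proof of Lemma 3 gives a cylinder $C'$ of radius $r$ with $f'_{C'}f(x)=x$. There are finitely many such cylinders. So (5), applied to $\phi^{-1}$ with $g=0$, gives $f'f(x)=b(x)x$ with $b$ bounded. Likewise $ff'(\tilde x)=b'(\tilde x)\tilde x$ with $b'$ bounded. It follows that
$$c'(c(g,x),f(x))=g+b(gx)-b(x),$$
and hence $|c(g,x)|=|g|+O(1)$ uniformly.

Fix $x_0\in X_1$. By the cocycle identity, $g\mapsto c(g,x_0)$ changes distances by a bounded amount. Its image is also within bounded distance of every $v\in\mathbb Z^d$. Indeed, write $f'(vf(x_0))=gx_0$ and apply $f$, which gives $c(g,x_0)=v+O(1)$.

Now map each cube $g+[0,1)^d$ onto a ball of fixed large radius about $c(g,x_0)$. This defines a surjection of $(\mathbb R^d,\ell^1)$ that changes distances by a bounded amount. By [Ge] and the Mazur–Ulam theorem, there is a linear isometry $A$ such that $c(g,x_0)-Ag$ is bounded. The linear isometries of $(\mathbb R^d,\ell^1)$ are the signed permutation matrices.

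We finish with the Gottschalk–Hedlund argument. The continuous $\mathbb Z^d$-valued cocycle $\alpha(g,x)=c(g,x)-Ag$ is uniformly bounded on the orbit of $x_0$, hence everywhere. Put $\beta(x)=\max_g\alpha(g,x)$, coordinatewise. Then
$$\beta(gx)=\beta(x)-\alpha(g,x).$$
Each coordinate of $\beta$ is bounded, integer-valued and lower semicontinuous, so it attains its maximum on an open set. The set where it is locally constant is thus nonempty, open and invariant. By minimality, $\beta$ is continuous.

The continuous map $\theta(x)=\beta(x)f(x)$ satisfies $\theta(gx)=(Ag)\theta(x)$. It induces a bijection on the set of orbits by Lemma 4, and it is bijective on each orbit by freeness. So it is a homeomorphism. ∎

## 5. An averaged ratio limit lemma

Put
$$q_p(g)=|\{y\in Y^\circ:S^py=y,\ \tau^p(y)=g\}|.$$
The following lemma lets us handle nontrivial stabilizers in Theorem B(i). It is an averaged relative of the ratio limit theorems of Avez, Dougall–Sharp [DS] and Gómez–Terhesiu [GT]. Tilting by a character and using large deviations are ideas from the work of Dougall and Sharp. The proof below needs neither symmetry nor aperiodicity.

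**Lemma 5.** *Let $Y$ be of finite type and $G$ amenable. There are a homomorphism $\chi:G\to(0,\infty)$ and numbers $\omega_{j,p}\ge0$ such that*
$$\lim_{j\to\infty}\sum_{p\ge1}\omega_{j,p}\,q_p(g)=\chi(g)^{-1}\qquad\text{for every }g\in G.$$

*Proof.* After recoding, $Y$ is the edge shift of a finite strongly connected graph with vertex set $V$, and $\tau$ is a function of the edge $y_0$. The *weight* of a path $e_1\dots e_p$ is $\tau(e_p)\cdots\tau(e_1)$. Then $q_p(g)$ counts closed paths of length $p$ and weight $g$. Put
$$\rho=\limsup_p q_p(1)^{1/p}\in[1,\infty).$$
Lift each edge $e:v\to v'$ to edges $(v,g)\to(v',\tau(e)g)$ on $V\times G$. The lifted graph is strongly connected by transitivity, and $G$ acts on it by right multiplication. Fix a vertex $o=(v_0,1)$.

*Step 1: a superharmonic function.* For $\rho'>\rho$, let $u(\xi)$ be the sum of $(\rho')^{-|\gamma|}$ over all lifted paths $\gamma$ from $\xi$ to $o$. Prepending a fixed path from $o$ to $\xi$ shows that the sum is finite. It is positive and satisfies $\sum_{\xi\to\xi'}u(\xi')\le\rho'u(\xi)$, where the sum is over edges leaving $\xi$.

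In particular, $u(\xi')\le(\rho')^nu(\xi)$ whenever a path of length $n$ leads from $\xi$ to $\xi'$. Normalize so that $u(o)=1$, and take a pointwise subsequential limit as $\rho'\downarrow\rho$. We obtain a positive function $u$ with
$$\sum_{\xi\to\xi'}u(\xi')\le\rho\,u(\xi).\tag{7}$$

*Step 2: a Markov chain.* The vertices $(v,gh)$ and $(v_0,h)$ are joined in both directions by paths whose lengths do not depend on $h\in G$. By (7), the function $h\mapsto\log\big(u(v,gh)/u(v_0,h)\big)$ is bounded. Let $\mathbb M$ be a left-invariant mean on $G$, and set
$$\Theta(v,g)=\exp\mathbb M_h\log\frac{u(v,gh)}{u(v_0,h)} .$$
Invariance gives $\Theta(v,gg')=\Theta(v,g)\Theta(v_0,g')$. So $\chi=\Theta(v_0,\cdot)$ is a homomorphism, and $\Theta(v,g)=\Theta(v,1)\chi(g)$. For an edge $e:v\to v'$, put
$$P(e)=\frac{\chi(\tau(e))\,\Theta(v',1)}{\rho\,\Theta(v,1)}=\frac1\rho\exp\mathbb M_h\log\frac{u(v',\tau(e)h)}{u(v,h)} .$$
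By Jensen's inequality and (7), the values of $P$ on the edges leaving any vertex sum to at most $1$.

Define the *mass* $P(\gamma)$ of a path as the product over its edges. A closed path of length $p$ and weight $g$ has mass $\rho^{-p}\chi(g)$. So the closed paths of length $p$ and weight $1$ have total mass $z_p=\rho^{-p}q_p(1)\le|V|$, and
$$\limsup_p z_p^{1/p}=1 .$$
If the sum at some vertex were less than $1$, strong connectivity would make $z_p$ decay exponentially. Hence $P$ defines an irreducible Markov chain. Let $\pi$ be its stationary distribution.

*Step 3: large deviations.* Fix $v$ and $g$. Let $z_p(v,g)$ be the total mass of the closed paths at $v$ of length $p$ and weight $g$. Choose a closed path $\gamma$ at $v$ of weight $g^{-1}$ and length $\ell\ge1$.

Among the closed paths of length $p+\ell$ and weight $1$, those beginning with $\gamma$ have total mass $P(\gamma)z_p(v,g)$. Cyclic rotation preserves mass and the property of having weight $1$. Therefore
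$$P(\gamma)z_p(v,g)=\sum_\zeta P(\zeta)\,{\rm fr}_\gamma(\zeta).$$
Here $\zeta$ runs over the closed paths of length $p+\ell$ and weight $1$, and ${\rm fr}_\gamma(\zeta)$ is the cyclic frequency of $\gamma$ in $\zeta$.

The large deviation bound for finite irreducible Markov chains applies. It says that the paths on which this frequency differs from $\pi(v)P(\gamma)$ by more than a given amount have exponentially small total mass. So for each $\eta>0$ there are $K,c>0$ such that
$$|z_p(v,g)-\pi(v)z_{p+\ell}|\le\eta z_{p+\ell}+Ke^{-cp}\qquad(p\ge1).\tag{8}$$

*Step 4: averaging.* Choose $n_j\ge j^2$ with $z_{n_j}\ge e^{-n_j/(2j)}$, and put
$$\theta_{j,p}=e^{-|p-n_j|/j},\qquad Z_j=\sum_{p\ge1}\theta_{j,p}z_p\ \ge e^{-n_j/(2j)}.$$
Since $\theta_{j,p}\le e^{(p-n_j)/j}$, for every fixed $c>0$ we have
$$\sum_p\theta_{j,p}e^{-cp}=O(e^{-n_j/j})=o(Z_j).$$
In particular, the first $\ell$ terms of $Z_j$ are $o(Z_j)$. Also $\theta_{j,p}/\theta_{j,p+\ell}\to1$ uniformly in $p$. Hence $\sum_p\theta_{j,p}z_{p+\ell}=(1+o(1))Z_j$.

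Now (8) gives $Z_j^{-1}\sum_p\theta_{j,p}z_p(v,g)\to\pi(v)$. Sum over $v$, and use $\sum_vz_p(v,g)=\rho^{-p}\chi(g)q_p(g)$. The lemma follows with $\omega_{j,p}=\theta_{j,p}\rho^{-p}/Z_j$. ∎

## 6. Proof of Theorem B

We use the following published results.

- **Extension of invariant measures** [DJK, §3]. Let $\mathcal R$ be a countable Borel equivalence relation and $E$ a Borel set meeting every class. An invariant probability measure for $\mathcal R|E$ extends uniquely to a $\sigma$-finite $\mathcal R$-invariant measure $m$. Invariance is equivalent to the *mass transport identity*: for every Borel $M:\mathcal R\to[0,\infty]$,
$$\int\sum_{z'}M(z,z')\,dm(z)=\int\sum_zM(z,z')\,dm(z').$$
- **Weiss, Meyerovitch** [Me, Theorem 1.1]. An ergodic action of an amenable group with positive entropy has finite stabilizers almost everywhere.
- **Austin** [Au2, Theorem A]. Consider two free ergodic actions of an infinite finitely generated amenable group, with probability measures $\nu_1,\nu_2$. Let $\varphi:U_1\to U_2$ be a measure-preserving bijection between sets of equal positive measure that identifies the restricted orbit relations. Suppose there is $L$ such that $\varphi(gx)\in B_{L|g|}\varphi(x)$ whenever $x,gx\in U_1$, and likewise for $\varphi^{-1}$. Then the two actions have the same entropy.

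We also use two standard facts about infinite amenable groups. Topological entropy is the supremum of the entropies of the ergodic measures (see [KL]). Finite-to-one factor maps preserve entropy, by the Abramov–Rokhlin formula [WZ].

Fix a good cylinder $C$, and put $f=f_C$ and $f'=f'_C$.

**Step 1: the bijection.** Let $\mathcal R$ be the relation on $X_1\sqcup X_2$ whose classes are the sets $Gx\sqcup Gf(x)$. By Lemma 4, it is a countable Borel equivalence relation. Each $X_i$ meets every class, and $\mathcal R|X_i$ is the orbit relation.

Let $\mu_1$ be an ergodic invariant probability measure on $X_1$, and let $m$ be its $\mathcal R$-invariant extension. Mass transport along the graphs of $f'$ and $f$ gives
$$m(X_2)=\int_{X_1}|(f')^{-1}(x)|\,dm,\qquad 1=m(X_1)=\int_{X_2}|f^{-1}(\tilde x)|\,dm .$$
By Lemma 3, $0<m(X_2)<\infty$. Put $\mu_2=m|_{X_2}/m(X_2)$.

This measure is invariant. It is ergodic because invariant sets of $X_1$ and $X_2$ correspond under $\mathcal R$, and saturations of null sets are null. By uniqueness of the extension and symmetry, $\mu_1\mapsto\mu_2$ is a bijection between the ergodic measures. It remains to prove that $h_{\mu_1}=h_{\mu_2}$.

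Let $k_i\in\{1,2,\dots,\infty\}$ be the $\mu_i$-almost sure order of the stabilizer. If $k_1=k_2=\infty$, both entropies vanish. So by symmetry we may assume $k_1<\infty$.

Whenever $k_i<\infty$, the stabilizer almost surely belongs to a single finite conjugacy class of finite subgroups. This is because its law is an ergodic conjugation-invariant probability measure on a countable set.

**Step 2: counting periodic points.** Let $X_i^g$ be the fixed set of $g$. We claim that
$$\sum_gq_p(g)\,m(X_1^g)=\sum_gq_p(g)\,m(X_2^g)\qquad(p\ge1).\tag{9}$$
For $x\in X_1$ and $\tilde x\in X_2$, let $M(x,\tilde x)$ be the number of fixed points of $F_1^p$ in $Y^\circ\times\{x\}$ that $\phi$ maps into $Y^\circ\times\{\tilde x\}$. By Lemmas 2 and 4, $M$ is supported on $\mathcal R$.

By Lemma 3, $\phi$ is a bijection between the fixed points of $F_1^p$ and of $F_2^p$ lying over $Y^\circ$. Hence
$$\sum_{\tilde x}M(x,\tilde x)=\sum_{g:\,gx=x}q_p(g),\qquad\sum_xM(x,\tilde x)=\sum_{g:\,g\tilde x=\tilde x}q_p(g).$$
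Mass transport gives (9).

**Step 3: equality of volumes.** We claim that
$$k_2<\infty\quad\text{and}\quad k_1m(X_1)=k_2m(X_2).\tag{10}$$

*Case (iii).* Here $k_1=k_2=1$. Apply (9) with a $p$ such that $q_p(1)>0$, which exists by (3).

*Case (ii).* Since $G$ is torsion-free, $k_1=1$. Let $f$ be at most $J$-to-one. Take $x$ with trivial stabilizer, and let $H$ be the stabilizer of $f(x)$. By (6),
$$\frac{|B_n|}{J}\le|B_{Ln}f(x)|\le\frac{|B_{2Ln}|}{|B_{Ln}\cap H|}.$$
Polynomial growth implies that $|B_{2Ln}|/|B_n|$ is bounded along a subsequence. So $H$ is finite, hence trivial. Thus $k_2=1$, and we conclude as in case (iii).

*Case (i).* Put $\beta_j(g)=\sum_p\omega_{j,p}q_p(g)$, so that $\beta_j(g)\to\chi(g)^{-1}$ by Lemma 5. By (9),
$$\sum_g\beta_j(g)\,m(X_1^g)=\sum_g\beta_j(g)\,m(X_2^g).$$
Only finitely many $g$ have $m(X_1^g)>0$. They all have finite order, so $\chi(g)=1$ for each of them. The left side therefore tends to $\sum_gm(X_1^g)=k_1m(X_1)$.

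By Fatou's lemma, $\sum_g\chi(g)^{-1}m(X_2^g)<\infty$. Since $X_2^g=X_2^{g^{-1}}$ and $\chi(g)+\chi(g)^{-1}\ge2$, it follows that
$$k_2m(X_2)=\sum_gm(X_2^g)<\infty .$$
So $k_2<\infty$. The reasoning used for the left side now shows that the right side tends to $k_2m(X_2)$. This proves (10).

**Step 4: reduction to free actions.** The set of $g$ with $m(X_1^g)+m(X_2^g)>0$ is finite, is invariant under conjugation, and consists of elements of finite order. By Dietzmann's lemma, such a set generates a finite normal subgroup $\Lambda$.

Almost all stabilizers lie in $\Lambda$. So the infinite amenable group $G/\Lambda$ acts ergodically and essentially freely on $X_i/\Lambda$, with the image measure $\bar\mu_i$. The quotient maps are finite-to-one. Computing entropy along preimages of Følner sets of $G/\Lambda$ gives
$$h_{\bar\mu_i}(G/\Lambda)=|\Lambda|\,h_{\mu_i}(G).\tag{11}$$

By Lemma 3, finitely many open sets cover $X_1$, on each of which $f$ has an inverse of the form $f'_{C'}$. Also, each $X_i$ is a finite union of Borel sets meeting every $\Lambda$-orbit at most once. We can therefore choose a Borel set $U\subset X_1$ with $m(U)>0$ such that:

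- $f'_{C'}f$ is the identity on $U$, for some good $C'$;
- each of $U$ and $f(U)$ meets every $\Lambda$-orbit at most once.

Define $\varphi(\Lambda x)=\Lambda f(x)$ for $x\in U$. By Lemma 4, this bijection identifies the restricted orbit relations of $G/\Lambda$. It satisfies Austin's Lipschitz conditions, by (6) for $f$ and for $f'_{C'}$, and because $\Lambda$ is finite.

For Borel $E\subset U$, invariance gives $m(f(E))=m(E)$. Hence, by (10),
$$\mu_1(\Lambda E)=\frac{|\Lambda|\,m(E)}{k_1m(X_1)}=\frac{|\Lambda|\,m(f(E))}{k_2m(X_2)}=\mu_2(\Lambda f(E)).$$
So $\varphi$ preserves measure. Austin's theorem and (11) give $h_{\mu_1}=h_{\mu_2}$. The variational principle completes the proof. ∎

## 7. Examples

**Example 1: $\overline\kappa=0$ without $\lambda$-unboundedness.** Define a sequence in $\{0,1,2\}^{\mathbb Z}$ as follows. For each $k\ge1$, place:

- a cluster of $1$'s at the positions $16^k+j2^k$, for $0\le j<2^k$;
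- a cluster of two $2$'s at the positions $2\cdot16^k$ and $2\cdot16^k+k$.

Put $0$ elsewhere. Let $Y$ be the orbit closure, and let $\tau$ be the indicator function of $\{y_0=1\}$.

Only $O(n)$ windows of length $n$ meet two clusters. Among the other windows, each cluster of $1$'s with $2^k<n$ yields $O(n)$ words. Those with $2^k\ge n$ yield only words with at most one nonzero symbol. So $O(n\log n)$ words contain a $1$, while the clusters of $2$'s make $|W_n|\asymp n^2$. Thus $\tau$ is not $\lambda$-unbounded for any $\lambda>0$.

However, $\max_{W_n}R\asymp\sqrt n$, so $a_n(t)/|W_n|\to\infty$ for every $t>0$. Hence $\overline\kappa=0$, and (1) holds.

**Example 2: the threshold is attained by a conjugacy.** Let $(\Omega,\sigma)$ be the full shift on $k\ge2$ symbols. Let $Y$ be the disjoint union of $\Omega$ and a fixed point on a new symbol. Put $\tau=0$ on $\Omega$ and $\tau=1$ at the fixed point. Then $a_n(t)=k^ne^t+e^{nt}$, so $\underline\kappa=\overline\kappa=\log k$. Moreover,
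$$S\rtimes_\tau T=(\Omega\times X,\sigma\times{\rm id})\sqcup(X,T).$$
Let $X_2$ be the disjoint union of a Cantor set and $\{0,1,\frac12,\frac13,\dots\}$, with $T_2={\rm id}$. Let $(X_1,T_1)=(X_2,{\rm id})\sqcup(\Omega,\sigma)$. The space $X_1\sqcup\{{\rm pt}\}$ is homeomorphic to $X_2$. Therefore
$$S\rtimes_\tau T_1\cong\big(\Omega\times(X_1\sqcup\{{\rm pt}\}),\sigma\times{\rm id}\big)\sqcup(X_2,{\rm id})\cong S\rtimes_\tau T_2 ,$$
although $h(T_1)=\log k$ and $h(T_2)=0$.

**Example 3: Theorem B applies below the threshold.** Take the alphabet $\{+,-\}\sqcup\mathcal B$ with $|\mathcal B|=k^2$ and $k\ge3$. Define $Y$ by requiring that the $\mathcal B$-word between any two consecutive signs be a square $uu$, possibly empty. Put $\tau=\pm1$ on the signs and $\tau=0$ on $\mathcal B$.

The cylinder $\{y_0=+\}$ is synchronizing. Every allowed word extends to one that begins and ends with a sign, and such words can be joined by arbitrary strings of signs. So $Y$ is synchronized and $\tau$ is transitive. By Theorem B(ii), $h(T)$ is a conjugacy invariant of $S\rtimes_\tau T$.

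A word containing a sign consists of a core, running from its first sign to its last, flanked by two arbitrary $\mathcal B$-words. There are at most $(k+2)^\ell$ cores of length $\ell$, and the corresponding words have $R\le\ell+1$. Hence
$$|W_n|\ge nk^{2n-2},\qquad a_n(t)\le e^tk^{2n}\Big(1+n\sum_{\ell\ge1}\Big(\frac{(k+2)e^t}{k^2}\Big)^\ell\Big).$$
So $\underline\kappa\ge\log\frac{k^2}{k+2}$. By Theorem A(2), no slow entropy distinguishes any two skew products whose fibers have entropy below this value.

**Example 4: factor maps can increase fiber entropy.** Consider the simple random walk on $\mathbb Z^d$ with $d\ge2$. We show that every skew product $(Z,F)$, where $Z=Y\times X$, is a factor of one whose fiber has entropy zero.

Let $\epsilon(g)$ be the sum of the coordinates of $g$, and let $\mathbb Z^d$ act on $Z$ by $g\cdot z=F^{\epsilon(g)}z$. A box of side $n$ acts through only $O(n)$ different maps, so this action has entropy zero. Let $F'$ be its skew product on $Y\times Z$. Define
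$$\alpha(y,\hat y,x)=\begin{cases}\hat y_0&\text{if }\epsilon(y_0)=1,\\-\hat y_{-1}&\text{if }\epsilon(y_0)=-1.\end{cases}$$
Then $F'$ moves the $X$-coordinate by $\alpha$. Consequently, the continuous map
$$\xi=(y,\hat y,x)\longmapsto\big((\alpha(F'^n\xi))_{n\in\mathbb Z},\,x\big)$$
intertwines $F'$ with $F$. It is onto, because it sends $(e_1^\infty,z)$ to $z$.

So no quantity that is monotone under factor maps can equal the fiber entropy. In particular, (1) has no analogue for this walk, although Theorem B applies to it.

**Example 5: Theorem C needs topological freeness.** Let $T$ be the cyclic permutation of $\mathbb Z/4$. The classical $[T,T^{-1}]$ system is then the shift on walks $(x_n)$ in the $4$-cycle $\{0,1,2,3\}$. Such a walk is freely specified by the binary sequence $(\lfloor x_n/2\rfloor)_n$ and the parity of $x_0$. The system is therefore conjugate to the product of the full $2$-shift with a $2$-cycle. This is also the $[T,T^{-1}]$ system of the cyclic permutation of $\mathbb Z/2$.
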